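# A short proof of the mean-field one-arm estimate for the metric graph Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Rodriguez, Shi and Zhang on the one-arm probability of the metric graph Gaussian free field on general graphs, at and above the critical dimension. We add a single mass that grows towards the boundary of the ball. For the massive field, a union bound controls the one-arm event. The cost of adding the mass is a ratio of two determinants. The proof uses no loop soup, no Simon–Lieb inequality and no recursion for the one-arm probability.

## 1. Introduction

Let $G$ be an infinite, connected, locally finite, transient graph with symmetric edge weights $\lambda_{yz}>0$, and put $\lambda_y=\sum_{z\sim y}\lambda_{yz}$. Let $X$ be the walk that jumps from $y$ to $z$ at rate $\lambda_{yz}/\lambda_y$. Its Green function $g(y,z)$ is $\lambda_z^{-1}$ times the expected time spent at $z$ when starting from $y$. Let $d$ be a metric on $G$, with closed balls $B(y,s)$. We assume that, for some $\alpha>2$ and $0<\nu\le\alpha-2$,

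$$\lambda_{yz}/\lambda_y\ge c\quad (y\sim z),\tag{$p_0$}$$

$$\lambda(B(y,s))\asymp s^\alpha\quad (s\ge1),\tag{$V_\alpha$}$$

$$g(y,y)\asymp1,\qquad g(y,z)\asymp d(y,z)^{-\nu}\quad (y\ne z).\tag{$G_\nu$}$$

Unless stated otherwise, constants, including those implicit in $\lesssim$ and $\asymp$, depend only on these hypotheses. Put $\beta=\alpha-\nu$.

The metric graph free field $\varphi$ is the centred Gaussian field on $G$ with covariance $g$, extended to the edges by conditionally independent Brownian bridges. The edge $e$ has length $1/(2\lambda_e)$, and the underlying Brownian motion has variance $2$ at time $1$. Let $\theta(x,R)$ be the probability that $x$ is connected in $\{\varphi\ge0\}$ to a vertex outside $B(x,R)$.

**Theorem.** *Assume $(p_0)$, $(V_\alpha)$, $(G_\nu)$ and $2\alpha\le3\nu$. Then, for all $x\in G$ and $R\ge1$,*

$$R^{-\beta}\lesssim\theta(x,R)\lesssim R^{-\beta}b(R),\qquad b(R):=\begin{cases}1&\text{if }2\alpha<3\nu,\\ \log(1+R)&\text{if }2\alpha=3\nu.\end{cases}$$

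### Previous results

On $\mathbb Z^d$, Cai and Ding proved $\theta\asymp R^{-2}$ for $d>6$ [2], and the upper bound $R^{-2+o(1)}$ for $d=6$ [3]. The theorem above is the main result of Rodriguez, Shi and Zhang [12]. Independently, Gao [8] treated $\mathbb Z^d$ for all $d\ge3$ and obtained the sharp order $R^{-2}\sqrt{\log R}$ on $\mathbb Z^6$, which is also announced in [12].

To our knowledge, [12] and [8] contain the simplest existing proofs. Both adapt the entropy method of Dewan and Muirhead [4] (see also [7]) in three steps.

1. They pass to the loop soup, explore a cluster loop by loop, and bound the entropy cost of a mass of order $R^{-\beta}$.
2. They prove a contraction inequality for the massive one-arm probability. In [12] this is a Simon–Lieb-type inequality, which rests on the Lupu–Werner formula [11] and on lemmas from [3, 6]. In [8] it concerns a weighted one-arm probability, and large loops are removed in a separate step.
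3. They solve the resulting recursion over scales.

The proof in [12] also uses heat kernel estimates and, for the lower bound, the exact law of the cluster capacity [5].

### What is new

The contribution of this paper is a simpler proof of the theorem in its full generality. We do not address the sharper result of [8] on $\mathbb Z^6$. From [4, 8, 12] we keep the idea of paying for a perturbation, here a mass, with relative entropy. There are two new ingredients.

* **A mass that grows at the boundary.** We use a mass of order $\operatorname{dist}(\cdot,\partial B(x,R))^{-\beta}$, with a large prefactor. The massive two-point function from $x$ to the boundary is then smaller than any prescribed power of $1/R$, so a union bound suffices. The large values of the mass cost little entropy, because the massive cluster rarely reaches them. This replaces steps 2 and 3 by an elementary estimate for a killed random walk (Lemma 4).
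* **A determinant computation of the entropy.** The likelihood ratio of the cluster is explicit. The inequality $\log t\le t-1$ bounds its entropy for an arbitrary non-constant mass (Lemma 3). This replaces step 1.

The three-point bound used in the entropy computation also gives the lower bound, by the second moment method. Apart from textbook facts on Gaussian vectors, Markov chains and Brownian motion, everything we use is proved below.

## 2. Preliminaries

Throughout we assume $2\alpha\le3\nu$, which is equivalent to $2\beta\le\nu$. We write $\partial K$ for the outer vertex boundary of $K\subset G$.

### Three sums

Put $\langle yz\rangle=1+d(y,z)$. Since $g(y,y)^{-1}\le\lambda_y\le\lambda(B(y,1))$, we have $\lambda_y\asymp1$. Hence $|B(y,s)|\asymp s^\alpha$ for $s\geq 1$, and $\lambda_{yz}\asymp 1$ on edges. Since $g(y,z)\le g(z,z)$, we have $g(y,z)\asymp\langle yz\rangle^{-\nu}$ for all $y,z$. For neighbours, $g(y,z)\ge(\lambda_{yz}/\lambda_y)g(z,z)\gtrsim1$, so $d(y,z)\le\ell$ for a constant $\ell\ge2$.

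Summing over dyadic shells gives, for all vertices and all $s\ge1$,

$$\sum_{z\in B(y,s)}g(v,z)\lesssim s^\beta,\tag{1}$$

$$g_2(y,z):=\sum_{w\in G}g(y,w)g(w,z)\lesssim\langle yz\rangle^{\beta-\nu}\le1,\tag{2}$$

$$\sum_{y,z\in B(w,s)}g(w,y)g(y,z)g(z,w)\lesssim b(s).\tag{3}$$

For (1), use shells around $v$ inside $B(v,s)$, and the bound $g(v,z)\lesssim s^{-\nu}$ outside it.

For (2), put $s=\langle yz\rangle$. By symmetry it suffices to sum over $w$ with $d(w,y)\le d(w,z)$. Then $g(w,z)\lesssim\min(s^{-\nu},\langle yw\rangle^{-\nu})$. The first bound inside $B(y,s)$ and the second outside each give a sum of order at most $s^{\alpha-2\nu}=s^{\beta-\nu}$.

By (2), the sum in (3) is $\lesssim\sum_{y\in B(w,s)}\langle wy\rangle^{\beta-2\nu}\lesssim\sum_{1\le2^j\le2s}2^{j(2\beta-\nu)}\lesssim b(s)$.

### Reduction to a finite model

Fix $x$ and $R$, and let $D=B(x,R)$. Call an edge *open* if $\varphi$ has no zero on it, and *closed* otherwise. By the reflection principle, given the vertex values, the edges $yz$ are closed independently with probabilities

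$$\exp\{-2\lambda_{yz}(\varphi_y\varphi_z)^+\}.\tag{4}$$

Let $\mathcal C\ni x$ be the set of vertices joined to $x$ by open edges. The sign of $\varphi$ is constant on $\mathcal C$. Almost surely, no vertex value and no minimum of a bridge equals $0$. By symmetry, therefore,

$$\theta(x,R)=\tfrac12\mathbb P(\mathcal C\not\subset D).$$

Let $\Lambda\supset D\cup\partial D$ be finite, and let $L=(\lambda_y1_{y=z}-\lambda_{yz})_{y,z\in\Lambda}$, with $\lambda_{yz}=0$ off the edges. Then $\Gamma=L^{-1}$ is the Green function of $X$ killed on leaving $\Lambda$, and $\Gamma\uparrow g$ as $\Lambda\uparrow G$.

By (4), $\mathbb P(\mathcal C\not\subset D)$ is the expectation of a bounded continuous function of $\varphi|_{D\cup\partial D}$. So it suffices to prove the bounds with $\Gamma$ in place of $g$, uniformly in large $\Lambda$. **From now on**, under $\mathbb P$, $\varphi$ is a centred Gaussian vector on $\Lambda$ with covariance $\Gamma$, and the edges inside $\Lambda$ are closed according to (4). Sums involving $\Gamma$ or its variants run over $\Lambda$.

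## 3. Adding a mass

Let $V:\Lambda\to[0,\infty)$. We identify functions on $\Lambda$ with diagonal matrices. In this section, constants may also depend on an upper bound for $V$. Define $\mathbb P_V$ by

$$\frac{d\mathbb P_V}{d\mathbb P}=\frac{e^{-\varphi\cdot V\varphi/2}}{\mathbb E[e^{-\varphi\cdot V\varphi/2}]}.$$

Under $\mathbb P_V$, the vector $\varphi$ is centred Gaussian with covariance $\Gamma_V=(L+V)^{-1}$. This is the Green function of $X$ killed on leaving $\Lambda$, and also at rate $V(z)/\lambda_z$ while at $z$. We have

$$0\le\Gamma_V(y,z)\le g(y,z),\qquad \Gamma V\Gamma_V=\Gamma-\Gamma_V,\qquad\sum_z\Gamma_V(y,z)V(z)\le1.\tag{5}$$

The middle relation is the resolvent identity. The last sum is the probability that the walk from $y$ is killed by $V$.

The first lemma is a form of the strong Markov property of the field at the cluster of $x$ (see [10]). We include a direct proof.

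**Lemma 1.** *On an extension of the probability space there is a random function $k\ge0$, supported on $\partial\mathcal C$, with the following property. Let $\mathcal F=\sigma(\mathcal C,\varphi1_{\mathcal C},k)$. For every $V$, under $\mathbb P_V$ and given $\mathcal F$, the vector $\varphi|_{\Lambda\setminus\mathcal C}$ is centred Gaussian with inverse covariance $(L+V+k)|_{\Lambda\setminus\mathcal C}$.*

*Proof.* Fix $K\subset\Lambda$ containing $x$, and write $\psi=\varphi|_K$ and $\xi=\varphi|_{\Lambda\setminus K}$. The event $\mathcal C=K$ says that the open edges inside $K$ connect $K$, and that each edge $e=yz$ with $y\in K$, $z\in\Lambda\setminus K$ is closed. For such an edge, the factor $e^{\lambda_e\psi_y\xi_z}$ in the Gaussian density, multiplied by (4), equals $e^{-\lambda_e|\psi_y\xi_z|}$. Hence, for some function $f_K$,

$$\mathbb P(\mathcal C=K,\,d\psi,\,d\xi)=f_K(\psi)\,e^{-\xi\cdot L\xi/2}\prod_{e}e^{-\lambda_e|\psi_y\xi_z|}\,d\psi\,d\xi .$$

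Now $e^{-|a|}=\int e^{-ta^2/2}\mu(dt)$, where $\mu$ is the law of the time at which standard Brownian motion hits $1$. So the measure above is a marginal of

$$f_K(\psi)\,e^{-\xi\cdot(L+k)\xi/2}\,d\psi\,d\xi\prod_e\mu(dt_e),\qquad k(z)=\sum_{y\in K,\ y\sim z}t_{yz}\lambda_{yz}^2\psi_y^2 .$$

Adjoining the variables $t_e$ with this joint law proves the claim for $V=0$. The density $d\mathbb P_V/d\mathbb P$ changes $f_K$ and adds $V$ to $L+k$. ∎

Let $\Gamma'_V$ be this conditional covariance, extended by zero to $\Lambda\times\Lambda$. Put

$$\Gamma'=\Gamma'_0,\qquad \Delta=\Gamma_V-\Gamma'_V .$$

The next lemma contains Lupu's two-point bound [10] and a tree-graph bound of the type introduced by Aizenman and Newman [1].

**Lemma 2.** *For all $w,y,z\in\Lambda$,*

$$\mathbb P_V(w\in\mathcal C\cup\partial\mathcal C)\lesssim\Gamma_V(x,w),\tag{6}$$

$$\mathbb E_V[\varphi_y\varphi_z;\,y,z\in\mathcal C]=\mathbb E_V[\Delta(y,z)]\lesssim\sum_w\Gamma_V(x,w)\Gamma_V(w,y)\Gamma_V(w,z).\tag{7}$$

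*Proof.* The identity $\Gamma_V(L+V)=I$ reads

$$(\lambda_w+V(w))\,\Gamma_V(y,w)=1_{y=w}+\sum_{v\sim w}\Gamma_V(y,v)\lambda_{vw}.$$

It gives $\Gamma_V(w,w)\gtrsim1$ and $\sum_{v\sim w}\Gamma_V(x,v)\lesssim\Gamma_V(x,w)$. By Lemma 1, the field off $\mathcal C$ is conditionally symmetric. Therefore

$$\mathbb P_V(w\in\mathcal C)=\mathbb E_V[\operatorname{sgn}\varphi_x\operatorname{sgn}\varphi_w]=\frac2\pi\arcsin\frac{\Gamma_V(x,w)}{\sqrt{\Gamma_V(x,x)\Gamma_V(w,w)}}\lesssim\Gamma_V(x,w).$$

Summing this bound over $w$ and its neighbours gives (6).

Lemma 1 also gives $\mathbb E_V[\varphi_y\varphi_z\mid\mathcal F]=\varphi_y\varphi_z1_{y,z\in\mathcal C}+\Gamma_V'(y,z)$. Taking expectations proves the equality in (7).

Finally, $\Gamma'_V$ is the Green function of the same walk as $\Gamma_V$, with extra killing: instantly on $\mathcal C$, and at rate $k/\lambda$ on $\partial\mathcal C$. So only paths that visit $\mathcal C\cup\partial\mathcal C$ contribute to $\Delta$. The walk of $\Gamma_V$ started at $y$ visits $w$ with probability $\Gamma_V(y,w)/\Gamma_V(w,w)$. Hence

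$$0\le\Delta(y,z)\le\sum_{w\in\mathcal C\cup\partial\mathcal C}\frac{\Gamma_V(y,w)}{\Gamma_V(w,w)}\,\Gamma_V(w,z).$$

Take expectations and use (6). ∎

**Lemma 3 (cost of a mass).** *For every event $\mathcal E$ determined by $\mathcal C$,*

$$\mathbb P(\mathcal E)\le2\,\mathbb P_V(\mathcal E)+C\sum_w\Gamma_V(x,w)\,T(w),$$

*where*

$$T(w)=\sum_{y,z}\Gamma_V(w,y)V(y)\,\Gamma(y,z)\,V(z)\Gamma_V(z,w).$$

*Proof.* Let $\rho=\mathbb E[d\mathbb P_V/d\mathbb P\mid\mathcal F]$ and $h=\rho\log\rho-\rho+1\ge0$. Then $\rho+h=1+\rho\log\rho\ge\frac12$, so

$$\tfrac12\mathbb P(\mathcal E)\le\mathbb E[\rho1_{\mathcal E}]+\mathbb E[h]=\mathbb P_V(\mathcal E)+\mathbb E_V[\log\rho].\tag{8}$$

Put $W=V^{1/2}$, $M=I+W\Gamma W$ and $M'=I+W\Gamma'W$. We have the Gaussian integral $\mathbb E[e^{-\varphi\cdot V\varphi/2}]=(\det M)^{-1/2}$. By Lemma 1, the same formula with $M'$ holds conditionally on $\mathcal F$ for the field off $\mathcal C$. Thus

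$$2\log\rho=\log\det(MM'^{-1})-\sum_{y\in\mathcal C}V(y)\varphi_y^2 .$$

The resolvent identity gives $M^{-1}=I-W\Gamma_VW$, and likewise $M'^{-1}=I-W\Gamma'_VW$. Hence

$$MM'^{-1}-I=M(M'^{-1}-M^{-1})=MW\Delta W.$$

As a product of two positive definite matrices, $MM'^{-1}$ has positive eigenvalues. Applying $\log t\le t-1$ to each of them yields

$$\log\det(MM'^{-1})\le\operatorname{tr}(MW\Delta W)=\operatorname{tr}(V\Delta)+\operatorname{tr}(V\Gamma V\Delta).$$

By the equality in (7) with $y=z$, the variables $\operatorname{tr}(V\Delta)$ and $\sum_{y\in\mathcal C}V(y)\varphi_y^2$ have the same $\mathbb P_V$-expectation. These terms cancel, leaving

$$2\,\mathbb E_V[\log\rho]\le\sum_{y,z}V(y)\Gamma(y,z)V(z)\,\mathbb E_V[\Delta(y,z)].$$

The inequality in (7), together with (8), completes the proof. ∎

## 4. The upper bound

Put $r(y)=R+2-d(x,y)$, so that $D=\{r\ge2\}$. We choose

$$V(y)=A\,r(y)^{-\beta}\,1_{y\in D},$$

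where $A$ is the constant in the next lemma. Since $V\le A$, the constants of Section 3 are uniform in $x$, $R$ and $\Lambda$.

Let $\pi(s)$ be the probability that $X$, started at $x$ and killed at rate $V/\lambda$, reaches $\{r\le s\}$ alive.

**Lemma 4.** *If the constant $A$ is large enough, then $\pi(s)\lesssim(s/R)^{\alpha+\beta}$ for all $s\ge2$.*

*Proof.* **One ball.** We start with a standard exit time estimate. Let $t\ge1$, and let $\tau$ be the exit time of $B(y,t)$ for the walk without killing. By (1), $E_v[\tau]\le C_1t^\beta$ for all $v$. The Green function of the ball is symmetric, and its value at $(z,y)$ is

$$g(z,y)-E_z[g(X_\tau,y)]\ge c\langle yz\rangle^{-\nu}-Ct^{-\nu}.$$

If $\varepsilon$ is a small constant and $\varepsilon t\ge1$, this is at least $t^{-\nu}$ for $z\in B(y,\varepsilon t)$. Summing over these $z$ gives $E_y[\tau]\ge c_1t^\beta$. If $\varepsilon t<1$, the same bound follows from $E_y[\tau]\ge1$.

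Let $\zeta$ be an independent exponential time with mean $c_1t^\beta/2$. By the Markov property at $\zeta$,

$$c_1t^\beta\le E_y[\tau]\le\tfrac12c_1t^\beta+P_y(\zeta<\tau)\,C_1t^\beta .$$

So if the killing rate is at least $2/(c_1t^\beta)$ throughout $B(y,t)$, the walk from $y$ dies before leaving this ball with probability at least $p:=c_1/(2C_1)$.

**Successive balls.** Define $\eta\in(0,\frac12)$ by $(1-2\eta)^{\alpha+\beta}=1-p$. Run the walk in rounds: a round that starts at $y$ ends when the walk leaves $B(y,\eta r(y))$.

Suppose $r(y)\ge s_0:=\ell/\eta$. Then $2\le r\le2r(y)$ on this ball, so the killing rate there is $\gtrsim A\,r(y)^{-\beta}$. For a large constant $A$, the walk therefore survives the round with probability at most $1-p$. Jumps have length at most $\ell\le\eta r(y)$, so $r\ge(1-2\eta)r(y)$ throughout the round, including at its end.

For $s_0\le s<r(x)$, let $n$ be the largest integer with $(1-2\eta)^nr(x)>s$. To reach $\{r\le s\}$, the walk must survive its first $n$ rounds. Hence

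$$\pi(s)\le(1-p)^n=(1-2\eta)^{n(\alpha+\beta)}\lesssim(s/R)^{\alpha+\beta}.$$

For $s\ge r(x)$ the claim is trivial. For $2\le s<s_0$, use $\pi(s)\le\pi(s_0)$. ∎

By the strong Markov property of the walk, Lemma 4 implies that, for $s\geq2$ and any $f\ge0$ supported on $\{r\le s\}$,

$$\sum_w\Gamma_V(x,w)f(w)\lesssim(s/R)^{\alpha+\beta}\,\sup_v\sum_wg(v,w)f(w).\tag{9}$$

**Proof of the upper bound.** If $\mathcal C\not\subset D$, then $\mathcal C$ meets $\partial D$. Lemma 3, a union bound and (6) give

$$\mathbb P(\mathcal C\not\subset D)\lesssim\sum_w\Gamma_V(x,w)\big(1_{w\in\partial D}+T(w)\big).\tag{10}$$

By (5), for any set $H$, the terms of $T(w)$ with $y\in H$ add up to

$$\sum_{y\in H}\Gamma_V(w,y)V(y)\,(\Gamma-\Gamma_V)(y,w)\le\sup_{y\in H}g(y,w).\tag{11}$$

By symmetry, the same bound holds for the terms with $z\in H$.

*Vertices $w\notin D$.* Since $V$ is supported on $D$, we may take $H=D$ in (11). Since also $g\gtrsim1$ between neighbours,

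$$1_{w\in\partial D}+T(w)\lesssim\sum_{y\in D}g(w,y).$$

By (9) with $s=2$, and then (2), these vertices contribute to (10) at most a constant times

$$R^{-\alpha-\beta}\sup_v\sum_{y\in D}g_2(v,y)\lesssim R^{-\alpha-\beta}|D|\lesssim R^{-\beta}.$$

*Vertices $w\in D$.* Put $t=r(w)/2\in[1,2R]$. On $B(w,t)$ we have $V\le At^{-\beta}$. Bound the terms of $T(w)$ with $y,z\in B(w,t)$ by (3), and the other terms by (11). Since $\nu\ge2\beta$, this gives

$$T(w)\lesssim t^{-2\beta}b(t)+t^{-\nu}\lesssim r(w)^{-2\beta}\,b(R).$$

Split $D$ into the layers $\{w\in D:s/2<r(w)\le s\}$, where $s=2,4,8,\dots$ and $s\le6R$. Apply (9) to each layer, using $\sum_{w\in D}g(v,w)\lesssim R^\beta$ from (1). We obtain

$$\sum_{w\in D}\Gamma_V(x,w)T(w)\lesssim\sum_s(s/R)^{\alpha+\beta}\,R^\beta\,s^{-2\beta}\,b(R)=R^{-\beta}b(R)\sum_s(s/R)^{\nu}\lesssim R^{-\beta}b(R).$$

So (10) gives $\mathbb P(\mathcal C\not\subset D)\lesssim R^{-\beta}b(R)$, uniformly in $\Lambda$. ∎

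## 5. The lower bound

We use the second moment method, as is usual in high dimensions (compare [9, 2]), and take $V=0$.

By $(V_\alpha)$, there is a constant $m$ such that $H=B(x,mR)\setminus D$ has $|H|\asymp R^\alpha$. Take $\Lambda\supset H$ so large that $\Gamma(x,y)\ge g(x,y)/2$ for all $y\in H$. Put

$$N=\sum_{y\in H\cap\mathcal C}|\varphi_y|.$$

The field has the sign of $\varphi_x$ on $\mathcal C$, and by Lemma 1 it is conditionally centred off $\mathcal C$. Hence

$$\mathbb E[N]=\sum_{y\in H}\mathbb E[\varphi_y\operatorname{sgn}\varphi_x]=\sqrt{\frac2\pi}\sum_{y\in H}\frac{\Gamma(x,y)}{\sqrt{\Gamma(x,x)}}\gtrsim R^{\alpha-\nu}=R^\beta.$$

By (7), then (1) for the sum over $z$, and then (2),

$$\mathbb E[N^2]\lesssim\sum_{y,z\in H}\sum_wg(x,w)g(w,y)g(w,z)\lesssim R^\beta\sum_{y\in H}g_2(x,y)\lesssim R^\beta R^\alpha R^{\beta-\nu}=R^{3\beta}.$$

The Cauchy–Schwarz inequality now gives

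$$\mathbb P(\mathcal C\not\subset D)\ge\mathbb P(N>0)\ge\frac{\mathbb E[N]^2}{\mathbb E[N^2]}\gtrsim R^{-\beta}.$$

Letting $\Lambda\uparrow G$ in both bounds proves the theorem. ∎
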